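\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,cite,xcolor}
\usepackage{mdframed}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Bipartite Subgraphs Cannot Always Keep Half the Connectivity,\\ Even Asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider how much of the vertex connectivity of a graph can be kept by a spanning bipartite subgraph. In 1989, Lov\'asz asked whether half can always be kept, as is the case for edge connectivity. Belgi and Nutov [2026] showed that the exact statement fails by one, and that it fails by a constant factor in graphs whose order $n$ is exponential in their connectivity $K$. They left open whether connectivity $(1/2-o(1))K$ can always be kept when $K\gg\log n$, the range in which a random half of the edges keeps that much.

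We answer this question in the negative. For every sufficiently large $K$ and every $n\ge 9K^2$, we construct a $K$-connected $n$-vertex graph in which every spanning bipartite subgraph has connectivity less than $0.498K$. The bound remains true if the subgraph may omit a small constant fraction of the vertices.
\end{abstract}

\section{Introduction}

Passing to a bipartite subgraph is one of the most common first steps in graph theory, because it usually costs only a factor of two. A maximum cut contains at least half of the edges of every other cut. It therefore keeps half of the edges, half of each degree, and half of the edge connectivity. Lov\'asz asked in 1989 whether vertex connectivity behaves in the same way: does every $(2k-1)$-connected graph have a $k$-connected spanning bipartite subgraph? (See \cite[Section 4]{BN} for the history.)

Belgi and Nutov~\cite{BN} recently gave two counterexamples. The first has only $O(k)$ vertices, but it misses the proposed bound by exactly one. The second has connectivity $K$ and no spanning bipartite subgraph of connectivity above $(3/7+o(1))K$, but its order $n$ satisfies $\log n=\Theta(K)$. Neither rules out the asymptotic form of Lov\'asz's statement for $K\gg\log n$. This is the range in which random sampling preserves connectivity. In particular, keeping each edge independently with probability $1/2$ leaves a $(1/2-o(1))K$-connected graph with high probability~\cite[Theorem 1]{BN}. Whether some spanning bipartite subgraph always does as well is stated as an open problem in \cite[Section 1.1]{BN}.

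\paragraph{Our Contribution:}
We show that the asymptotic statement is false, even when $K$ is of order $\sqrt n$.

\begin{theorem}\label{thm:main}
For every sufficiently large $K$ and every $n\ge 9K^2$, there is a $K$-connected graph on $n$ vertices in which every bipartite subgraph with at least $(1-10^{-4})n$ vertices has connectivity less than $0.498K$.
\end{theorem}

The theorem applies to every $K=K(n)\le\sqrt n/3$ that tends to infinity, so it covers all polylogarithmic connectivities and all $K=n^{\alpha}$ with $0<\alpha<1/2$. It reduces the order of the known graphs with a constant-factor loss below $1/2$ from exponential to quadratic in $K$. It also shows that discarding $o(n)$ vertices does not repair the loss. We have not optimized the constants. We do not determine the best fraction that can be guaranteed for $K\gg\log n$, and our construction says nothing about $K\gg\sqrt n$.

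The main difficulty is that a target below $K/2$ leaves the bipartition a lot of freedom. In $K_{K,K}$, for instance, we can split both sides evenly and still keep half of every degree. The result consists of two disjoint copies of $K_{K/2,K/2}$, which may be connected through the rest of the graph. Our construction forces such splits to occur and then exploits them. If a split set is separated from the rest of the graph by $K$ vertices, then its two halves need almost all of these vertices between them. This forces almost all edges of a prescribed matching into the subgraph. We use these matchings to copy colors along paths, until some vertex has too many neighbors of its own color.

\subsection{Related Work on Spanning Bipartite Subgraphs}

Thomassen~\cite{Tho} conjectured that for some function $f$, every $f(k)$-connected graph has a $k$-connected spanning bipartite subgraph. Let $f(k,n)$ be the least connectivity that suffices for $n$-vertex graphs. Delcourt and Ferber~\cite{DF} proved $f(k,n)=O(k^3\log n)$, and Yuster~\cite{Yus} improved this to $O(k^2\log n)$. Christoph, Hunter and Sudakov~\cite{CHS} showed that $f(k,n)=O(k)$ when $k\gg\log n$. Their method is related to the vertex sampling theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}. Thus a constant fraction of the connectivity can be kept in this range. Theorem~\ref{thm:main} gives $f(k,n)>2.008k$ for all sufficiently large $k\le\sqrt n/7$.

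Our construction borrows two ideas. Complete bipartite blocks that are joined cyclically by matchings, with an endpoint reused by edges to two different blocks, appear in \cite[Theorem 9]{BN}. The ring edges in Section~\ref{sec:graph} are a variant of this device. We also use the familiar fact that one-sided preferences about colors need not have a stable outcome, as in the game of matching pennies or in majority $2$-colorings of digraphs~\cite{KOSZW}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations and Definitions:}
All graphs are finite and simple. A graph is \emph{$K$-connected} if it has more than $K$ vertices and remains connected after the removal of any set of fewer than $K$ vertices. Its \emph{connectivity} is the largest such $K$. If $H$ is a subgraph of $G$, an \emph{$H$-neighbor} of a vertex is a vertex joined to it by an edge of $H$. A vertex outside $V(H)$ has no $H$-neighbors. All constants hidden in $O(\cdot)$ are absolute.

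\subsection{Balanced Labels}

Our graph contains many copies of one structure, all attached to the same set of vertices. We vary the attachments so that every fixed coloring of this set looks random to almost all copies. The attachments are given by a matrix whose entries, called \emph{labels}, belong to
\[
\Lambda=\{0,1\}\times\{+1,-1\}.
\]

\begin{definition}
Consider a matrix of labels with at most $K$ rows and at most $K$ columns, and a partition of its columns into classes. A row is \emph{balanced} if, for every class $P$ and every label, the number of columns of $P$ in which the row has that label differs from $|P|/4$ by at most $K^{3/4}$.
\end{definition}

\begin{lemma}\label{lem:labels}
Let $K\ge4$. For any numbers of rows and columns, both at most $K$, there is a matrix of labels such that, for every partition of the columns into at most $20$ classes, all but at most $160K^{3/4}$ rows are balanced.
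\end{lemma}

A random matrix has this property with positive probability. The calculation is in Appendix~\ref{app:labels}. We use balance in the following form. Let $P(j)$ be the class of column $j$, let $\lambda_j$ be the label of a balanced row in that column, and let $F$ be any function of a class and a label with values in $[0,5]$. If there are at most $20$ classes, then
\begin{equation}\label{eq:avg}
\Big|\sum_j F(P(j),\lambda_j)-\sum_j\frac14\sum_{\lambda\in\Lambda}F(P(j),\lambda)\Big|\le 400K^{3/4}.
\end{equation}

\section{The Graph and Its Connectivity}\label{sec:graph}

In this section we define the graph $G$ and show that it is $K$-connected. Let $a$ be a sufficiently large integer, and set
\[
K=24a,\qquad t=6a,\qquad m=9a,\qquad N=2a.
\]
Let $n\ge 8K^2+2K$. Values of $K$ that are not multiples of $24$ are handled in Section~\ref{sec:together}.

\paragraph{Hubs and Anchors:}
There are $t$ \emph{pairs}, and each pair $g$ consists of two \emph{hubs} $h_{g,0}$ and $h_{g,1}$. There are $m$ \emph{lanes}, and each lane $\ell$ has four \emph{anchors} $w_{\ell,i}$, $i\in\Z_4$. The $4m$ anchors form a clique. Altogether there are $2t+4m=2K$ hubs and anchors.

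Fix a matrix as in Lemma~\ref{lem:labels} with $N$ rows, one column for each pair, and one column for each lane. We write $(\rho(c,j),\sigma(c,j))$ for its label in row $c$ and column $j$.

\paragraph{Rings, Chains and Blocks:}
The other vertices form $N$ \emph{rings}, one for each row $c$. A ring consists of four \emph{chains}, indexed by $i\in\Z_4$, and a chain consists of eight \emph{blocks} $B_1,\dots,B_8$. Every vertex $v$ of a block has a \emph{side} $s(v)\in\{+1,-1\}$, and each block is a complete bipartite graph between its two sides. We now list the vertices of chain $i$ of ring $c$, together with all remaining edges. Every block vertex introduced below is a new one.

\begin{enumerate}
\item \emph{Wires.} For each pair $g$, let $r\in\{0,1\}$ satisfy $r\equiv\rho(c,g)+i\pmod 2$. In this chain, $h_{g,r}$ is the \emph{reader} of $g$ and $h_{g,1-r}$ is its \emph{writer}. The \emph{wire} of $g$ is a path $y_0y_1\cdots y_8$, where $y_0$ is the writer and, for $1\le j\le 8$, the vertex $y_j\in B_j$ has side $(-1)^j\sigma(c,g)$. We call $y_{j-1}y_j$ the $j$-th edge of the wire. The reader is adjacent to the four vertices $y_j$ with $j\ge1$ and $j\equiv r\pmod2$. It is also adjacent to a vertex $y^*\in B_8$ of side $(-1)^r\sigma(c,g)$.

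\item \emph{Lane edges.} For each lane $\ell$, one edge joins the anchor $w_{\ell,i}$ to a vertex of $B_1$ of side $\sigma(c,\ell)$. For each lane and each $1\le j\le7$, one edge joins a vertex of $B_j$ of side $+1$ to a vertex of $B_{j+1}$ of side $-1$.

\item \emph{Ring edges.} The block $B_8$ contains $a$ \emph{ports}, $a$ \emph{forward plugs} and $a$ \emph{backward plugs}. Within the ring, the forward plugs of chain $i$ are perfectly matched to the ports of chain $i+1$, and its backward plugs are perfectly matched to the ports of chain $i-1$. Let $\tau_0=\tau_1=\tau_2=+1$ and $\tau_3=-1$. In chain $i$, ports have side $+1$, forward plugs have side $\tau_i$, and backward plugs have side $-\tau_{i-1}$.

\item \emph{Plain vertices.} Each block has at least $K$ further vertices on each side. They have no neighbors outside the block.
\end{enumerate}

Since $m=t+3a$, the first three items put exactly $t+2m=K$ vertices in every block. There are $32N$ blocks, and $32N\cdot3K=8K^2$. We can therefore choose the numbers of plain vertices so that $G$ has exactly $n$ vertices and the block sizes differ by at most one. Each block then has at least $n/(33N)$ vertices.

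We will use three properties that follow directly from the construction.
\begin{itemize}
\item[(P1)] Every edge inside a chain joins vertices of opposite sides.
\item[(P2)] The neighbors of a hub or an anchor in any one chain all have the same side.
\item[(P3)] In each ring, a hub is a reader in two chains and a writer in the other two. It thus has $2\cdot5+2\cdot1=12$ neighbors in each ring, and its degree is $12N=K$.
\end{itemize}

\begin{lemma}\label{lem:conn}
The graph $G$ is $K$-connected.
\end{lemma}

\begin{proof}
Let $S$ be a set of fewer than $K$ vertices. Since $4m\ge K$, some anchor lies outside $S$. Let $M$ be the component of $G-S$ that contains the remaining anchors. Every block keeps a vertex on each side, so what remains of it is nonempty and connected.

We first show that all hubs outside $S$ are in $M$. Call a ring \emph{light} if it contains fewer than $a$ vertices of $S$. Consecutive blocks of a chain are joined by $m\ge a$ disjoint edges, and the last blocks of consecutive chains are joined by $a$ disjoint edges. Hence a light ring remains connected. It is joined to the anchors by $4m\ge K$ disjoint edges, so its remaining vertices are in $M$. Suppose that some hub is in neither $S$ nor $M$. Then its $12$ neighbors in each light ring are in $S$. Every other ring contains at least $a\ge12$ vertices of $S$. This gives $|S|\ge12N=K$, a contradiction.

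It now suffices to find, for each block $B_j$ of each chain $i$, a family of $K$ vertex-disjoint paths from $B_j$ to the set of hubs and anchors. One of these paths avoids $S$, and so $B_j\setminus S\subseteq M$. To move between two vertices of one block, a path uses either the edge between them or a plain vertex of the opposite side. There are enough plain vertices to give each path its own. We take the following paths.
\begin{itemize}
\item $t$ paths follow the wires from $B_j$ to the writers.
\item $m$ paths follow the lane edges from $B_j$ through $B_{j-1},\dots,B_1$ to the anchors $w_{\ell,i}$.
\item $m$ paths follow the lane edges from $B_j$ to $B_8$, where they reach the $t+3a=m$ vertices $y^*$, ports and plugs. If $j=8$, they start at these vertices. From each $y^*$ we continue to its reader. From each port or plug we take a ring edge into chain $i-1$ or $i+1$. These $3a\le m$ ring edges have distinct ends, and we continue from them along distinct lanes of those chains to their anchors.
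\end{itemize}
The paths are disjoint, and there are $t+2m=K$ of them.
\end{proof}

\section{Bounding Bipartite Connectivity by Counting Gates}\label{sec:bound}

We now bound the connectivity of the large bipartite subgraphs of $G$. Section~\ref{sec:outline} outlines the argument, Sections~\ref{sec:gates} and~\ref{sec:chains} supply its parts, and Section~\ref{sec:together} combines them to prove the following theorem.

\begin{theorem}\label{thm:bound}
If $a$ is sufficiently large, then every bipartite subgraph of $G$ with at least $(1-10^{-4})n$ vertices has connectivity less than $11.95a$.
\end{theorem}

\subsection{Proof Outline}\label{sec:outline}

Suppose for a contradiction that $H$ is such a subgraph with connectivity at least $k=11.95a$. Fix a proper coloring $\chi:V(H)\to\{+1,-1\}$ of $H$, and extend it arbitrarily to $V(G)$.

The \emph{phase} of a block vertex $v\in V(H)$ is $\chi(v)s(v)$. Vertices outside $V(H)$ have no phase. By (P1), every edge of $H$ inside a chain joins two vertices of the same phase. A subset of a chain is \emph{split} if both phases occur in it, and \emph{pure} if exactly one does.

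We single out one hub of every pair. The \emph{unhappy} hub of $g$ is $h_{g,0}$ if $\chi(h_{g,0})=\chi(h_{g,1})$, and it is $h_{g,1}$ otherwise. Thus, if $h_{g,r}$ is unhappy, then
\begin{equation}\label{eq:unhappy}
\chi(h_{g,r})=(-1)^r\chi(h_{g,1-r}).
\end{equation}
The \emph{load} of a chain or a ring is the number of edges of $H$ between it and the $t$ unhappy hubs.

\medskip
\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\paragraph{The Crux of the Proof:}
To give the unhappy hubs half of their neighbors, the chains need an average load of $3t/2$. A typical pure chain supplies at most about this much. The ring edges prevent all four chains of a ring from being pure. In a split chain, however, almost all wire edges must belong to $H$. The wires then give the neighbors of an unhappy reader the reader's own color, and the load drops to at most $4t/3$.
\end{mdframed}
\medskip

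To make this precise, we partition the columns of the label matrix into at most $4+16=20$ classes. Pairs are classified by the colors of their two hubs, and lanes by the colors of their four anchors. A ring is \emph{good} if its row is balanced for this partition and each of its blocks meets $V(H)$. Every chain of a good ring is either pure or split. Since each block has at least $n/(33N)$ vertices, at most $0.0033N$ blocks miss $V(H)$. By Lemma~\ref{lem:labels},
\begin{equation}\label{eq:good}
\text{at most } 0.0033N+160K^{3/4} \text{ rings are not good.}
\end{equation}

\subsection{Counting Gates}\label{sec:gates}

Fix a chain $i$ of some ring. For $1\le j\le8$, let $W_j=B_j\cup\dots\cup B_8$, so that $W_1$ is the whole chain. The \emph{inner gates} of $W_j$ are the $a$ ports of the chain. Its \emph{outer gates} are
\begin{itemize}
\item the $t$ readers;
\item the $t$ wire vertices $y_{j-1}$, which are the writers if $j=1$;
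\item the $m$ vertices outside $W_j$ that are joined to $B_j$ by a lane edge, which are anchors if $j=1$;
\item the $2a$ ports of chains $i-1$ and $i+1$.
\end{itemize}
In total, $W_j$ has $2t+m+3a=K$ gates. Every edge that leaves $W_j$ either starts at an inner gate or ends at an outer gate. Each outer gate other than a reader has exactly one neighbor in $W_j$. Together with (P2), this shows that the neighbors in $W_j$ of any outer gate all have the same side.

An outer gate is \emph{idle} if it has no $H$-neighbor in $W_j$. For a phase $\phi$, let $\Gamma_\phi$ consist of the inner gates of phase $\phi$ and the outer gates that have an $H$-neighbor of phase $\phi$ in $W_j$.

\begin{lemma}\label{lem:gates}
If phase $\phi$ occurs in $W_j$, then $|\Gamma_\phi|\ge k$. If $W_j$ is split, then at most $t/60$ of its outer gates are idle. In that case, the $j$-th edge of all but at most $t/60$ wires belongs to $H$.
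\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of $W_j$ that have phase $\phi$ and are not ports. We claim that $X$ is nonempty. A port has only two neighbors outside $B_8$, while $H$ has minimum degree at least $k>2$. So a port of phase $\phi$ has an $H$-neighbor in $B_8$. This neighbor has phase $\phi$ and side $-1$, and hence it lies in $X$.

Every $H$-neighbor of a vertex of $X$ is in $X\cup\Gamma_\phi$. This set contains at most one chain and $K$ further vertices, so it is not all of $V(H)$. Thus $H-\Gamma_\phi$ is disconnected, and $|\Gamma_\phi|\ge k$.

The $H$-neighbors in $W_j$ of an outer gate have the same color and the same side, and therefore the same phase. Hence $\Gamma_{+1}$ and $\Gamma_{-1}$ are disjoint. If $W_j$ is split, then at most $K-2k=a/10=t/60$ gates lie in neither set, and these include all idle gates. Finally, if a wire edge $y_{j-1}y_j$ is not in $H$, then $y_{j-1}$ is idle.
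\end{proof}

The next lemma shows what the wire edges do to an unhappy hub.

\begin{lemma}\label{lem:wire}
Suppose that the reader of a pair is unhappy and that the first $j\ge1$ edges of its wire belong to $H$. Then $y_j$ is not an $H$-neighbor of the reader.
\end{lemma}

\begin{proof}
Let $h_{g,r}$ be the reader. It is adjacent to $y_j$ only if $j\equiv r\pmod2$. Colors alternate along the first $j$ edges of the wire, so in that case \eqref{eq:unhappy} gives
\[
\chi(y_j)=(-1)^j\chi(y_0)=(-1)^r\chi(h_{g,1-r})=\chi(h_{g,r}).\qedhere
\]
\end{proof}

\subsection{Pure Chains and Split Chains}\label{sec:chains}

Throughout this subsection we work in a good ring. Fix one of its chains and a phase $\phi$. Let $x$ be a hub, or an anchor adjacent to this chain, and let $s$ be the common side of its neighbors in the chain. We say that $x$ is \emph{compatible with $\phi$} if $\chi(x)\ne\phi s$. A vertex of side $s$ and phase $\phi$ has color $\phi s$. So if $x$ is not compatible with $\phi$, then it has no $H$-neighbor of phase $\phi$ in the chain.

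For the fixed chain and phase, the class and the label $(\rho,\sigma)$ of a column determine which of its hubs or anchors are compatible. For a pair, they also determine which hub is unhappy and which is the reader. Changing $\sigma$ reverses compatibility and keeps the roles of the two hubs, while changing $\rho$ exchanges their roles. This lets us compute the averages over labels in \eqref{eq:avg}.

\begin{lemma}\label{lem:pure}
A pure chain of a good ring has load at most $3t/2+O(K^{3/4})$. Moreover, at most $10.5a+O(K^{3/4})$ hubs and anchors have an $H$-neighbor in it.
\end{lemma}

\begin{proof}
Let $\phi$ be the phase of the chain. The unhappy hub of a pair is a compatible reader for one of the four labels, a compatible writer for another, and incompatible for the other two. It has at most $5$, $1$ and $0$ $H$-neighbors in the chain in these cases. The average of these bounds over the labels is $3/2$, and \eqref{eq:avg} gives the first claim.

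The chain is adjacent to $2t+m=21a$ hubs and anchors. Each of them is compatible for exactly two of the four labels, so \eqref{eq:avg} also gives the second claim.
\end{proof}

\begin{lemma}\label{lem:ring}
Every good ring contains a split chain.
\end{lemma}

\begin{proof}
Suppose that its four chains are pure, with phases $\phi_i$, and let $\varepsilon_i=\tau_i\phi_i\phi_{i+1}$ for $i\in\Z_4$. The product of these four signs is $-1$, so they are not all equal. Hence there is an $i$ with $\varepsilon_{i-1}=-1$ and $\varepsilon_i=+1$.

Consider the ports and plugs that belong to $V(H)$. The forward plugs of chain $i$ have color $\tau_i\phi_i=\phi_{i+1}$, which is the color of the ports of chain $i+1$. Its backward plugs have color $-\tau_{i-1}\phi_i=\phi_{i-1}$, which is the color of the ports of chain $i-1$. All $2a$ ports of these two chains are therefore idle gates of chain $i$. Applying Lemma~\ref{lem:gates} to $W_1$, and then Lemma~\ref{lem:pure}, we get
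\[
11.95a\le|\Gamma_{\phi_i}|\le a+10.5a+O(K^{3/4}).
\]
This is false for large $a$.
\end{proof}

\begin{lemma}\label{lem:split}
A split chain of a good ring has load at most $4t/3$.
\end{lemma}

\begin{proof}
Let $J$ be the largest index for which $W_J$ is split. Then $W_1,\dots,W_J$ are all split. We first show that $J=8$.

Suppose that $J\le7$. Since every block meets $V(H)$, the set $W_{J+1}$ is pure, say of phase $\phi$. Consider the pairs whose reader is unhappy and not compatible with $\phi$. For each pair, this happens for exactly one of the four labels. By \eqref{eq:avg}, there are at least $t/4-O(K^{3/4})$ such pairs. By Lemma~\ref{lem:gates}, all but at most $7t/60$ of them have the first $J$ edges of their wire in $H$. For these pairs, the reader has no $H$-neighbor in $B_1\cup\dots\cup B_J$ by Lemma~\ref{lem:wire}. It has none in $W_{J+1}$ either, because it is not compatible with $\phi$. Hence $W_1$ has at least
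\[
\frac t4-\frac{7t}{60}-O(K^{3/4})>\frac t{60}
\]
idle gates, contradicting Lemma~\ref{lem:gates}.

So $J=8$, and for each $j$ at most $t/60$ wires have their $j$-th edge outside $H$. We now count the load. The edges from unhappy writers to $y_1$, together with the edges from unhappy readers to $y^*$, contribute at most one per pair. Any other edge in the load joins an unhappy reader to some $y_{j'}$. By Lemma~\ref{lem:wire}, there is a $j\le j'$ such that the $j$-th edge of that wire is not in $H$, and we charge the edge to this missing wire edge. A reader is adjacent to at most $\lceil(9-j)/2\rceil$ of $y_j,\dots,y_8$. The load is therefore at most
\[
t+\frac t{60}\sum_{j=1}^8\Big\lceil\frac{9-j}2\Big\rceil=t+\frac{20t}{60}=\frac{4t}3.\qedhere
\]
\end{proof}

\subsection{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $L$ be the total load of all rings. We bound $L$ from both sides.

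By Lemmas~\ref{lem:pure}, \ref{lem:ring} and~\ref{lem:split}, a good ring has load at most
\[
\frac{4t}3+3\cdot\frac{3t}2+O(K^{3/4})=\frac{35t}6+O(K^{3/4}).
\]
By (P3), any ring has load at most $12t<35t/6+7t$. Using \eqref{eq:good} and $N=2a$, we obtain for large $a$
\[
L\le\Big(\frac{35}6+7\cdot0.0033\Big)tN+O(K^{7/4})<11.72\,at.
\]

By \eqref{eq:good} there is a good ring, and by Lemma~\ref{lem:ring} it contains a split chain. Every hub is an outer gate of this chain, and the hubs outside $V(H)$ are idle. Lemma~\ref{lem:gates} thus shows that at least $59t/60$ unhappy hubs belong to $V(H)$. Each has degree at least $k$ in $H$, and all its neighbors lie in rings. Hence
\[
L\ge\frac{59t}{60}\cdot11.95a>11.75\,at,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a large $K$ and $n\ge9K^2$, let $a=\lceil K/24\rceil$ and $K'=24a\le K+23$. Then $n\ge8K'^2+2K'$, so we can build the graph of Section~\ref{sec:graph} with $K'$ in place of $K$. It is $K$-connected by Lemma~\ref{lem:conn}. By Theorem~\ref{thm:bound}, each of its bipartite subgraphs with at least $(1-10^{-4})n$ vertices has connectivity less than
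\[
11.95a\le\frac{239}{480}(K+23).
\]
Since $239/480<0.498$, this is less than $0.498K$ when $K$ is sufficiently large.
\end{proof}

\appendix
\section{Missing Parts of Section~\ref{sec:prelim}}\label{app:labels}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Choose the entries independently and uniformly from $\Lambda$. Hoeffding's inequality~\cite{Hoe} states that a sum of $q$ independent random variables with values in $[0,1]$ differs from its mean by more than $d$ with probability at most $2e^{-2d^2/q}$.

Fix a set $I$ of rows, a set $P$ of columns, and a label. Since $|I||P|\le K^2$, the number of entries of $I\times P$ with that label differs from $|I||P|/4$ by more than $K^{3/2}$ with probability at most $2e^{-2K}$. There are at most $4\cdot4^K$ choices of $I$, $P$ and the label, and $8(4/e^2)^K<1$ for $K\ge4$. We may therefore fix a matrix in which all these differences are at most $K^{3/2}$.

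Now take any partition of the columns into at most $20$ classes. Fix a class $P$ and a label, and let $I$ be the set of rows in which the label occurs in more than $|P|/4+K^{3/4}$ columns of $P$. Then $|I|K^{3/4}\le K^{3/2}$, so $|I|\le K^{3/4}$. The same bound holds for the rows in which it occurs in fewer than $|P|/4-K^{3/4}$ columns of $P$. Summing over the classes, the four labels and the two directions shows that at most $160K^{3/4}$ rows are not balanced.
\end{proof}

\end{document}
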